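# A short proof of the Elliott–Gong–Lin–Niu tracial approximation theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Elliott, Gong, Lin and Niu proved that if $A$ is a unital simple separable C\*-algebra with finite decomposition rank that satisfies the UCT, then $A\otimes Q$ has generalized tracial rank at most one. We give a short direct proof of this theorem, including its stronger form for finite nuclear dimension and quasidiagonal traces. The building blocks are constructed by functional calculus and the removal of a single projection. The proof of the tracial approximation uses no model algebra, no classification of homomorphisms and no stable uniqueness theorem.

## 1. Introduction

Let $Q$ be the universal UHF algebra. A *block* (Elliott–Thomsen building block) is a C\*-algebra of the form
$$\{(g,x)\in C([0,1],F_2)\oplus F_1:\ g(0)=\psi_0(x),\ g(1)=\psi_1(x)\},$$
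where $\psi_0,\psi_1:F_1\to F_2$ are unital homomorphisms of finite-dimensional C\*-algebras.

A unital simple C\*-algebra $A$ has *generalized tracial rank at most one*, written $\mathrm{gTR}(A)\le1$, if the following holds [GLN1]. For every finite $\mathcal F\subset A$, every $\varepsilon>0$ and every nonzero $a_0\in A_+$, there is a block $C\subset A$ with unit $p\ne0$ such that
$$\|pa-ap\|<\varepsilon,\qquad \operatorname{dist}(pap,C)<\varepsilon\quad(a\in\mathcal F),\qquad 1-p\precsim a_0 .$$
The class $\mathcal N_1$ consists of the unital simple separable nuclear $\mathcal Z$-stable C\*-algebras $A$ that satisfy the UCT and have $\mathrm{gTR}(A\otimes Q)\le1$.

We prove the following results, which are Theorems 4.4 and 1.1 of [EGLN].

**Theorem 1.** *Let $A_0$ be a unital simple separable C\*-algebra with finite nuclear dimension that satisfies the UCT. Suppose that $T(A_0)\neq\emptyset$ and that every tracial state of $A_0$ is quasidiagonal. Then $\mathrm{gTR}(A_0\otimes Q)\le1$.*

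**Corollary 2.** *Every non-elementary unital simple separable C\*-algebra with finite decomposition rank that satisfies the UCT belongs to $\mathcal N_1$. Hence two such algebras are isomorphic if and only if their Elliott invariants are isomorphic.*

### Previous proofs

I know of two routes to these results.

The original proof [EGLN] extends work of Elliott and Niu [EN]. It starts from an inductive limit of blocks with the same ordered $K_0$-group and traces as $A_0\otimes Q$. It constructs approximately multiplicative maps into these prescribed blocks, which requires several successive $K_0$-corrections to meet the boundary conditions. It then maps back by Robert's classification theorem [Rob2] and applies Winter's theorem [W2, Theorem 2.2].

The second route is the classification of embeddings by Carrión, Gabe, Schafhauser, Tikuisis and White [CGSTW]. This proves the isomorphism theorem without tracial approximation. Theorem 1 then follows by comparison with the models of [GLN1], so this route passes through the whole classification theorem.

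The monotracial case is due to Matui and Sato [MS] and does not need the UCT. A recent preprint of Lin [L3], also without the UCT, obtains tracial rank zero in the real rank zero case. In general it obtains a different approximation property, with cones in place of blocks and a positive contraction in place of $p$.

### What is new

The statements are those of [EGLN]; the proof is new. The main point is Proposition 4. We do not prescribe the block, but let homotopies between matrix approximations define it, so the boundary conditions hold automatically. Functional calculus embeds this block in a matrix algebra over $A_0\otimes Q$. The embedding is too large, but the traces of its unwanted parts are nearly traces of $K_0$-classes. Strict comparison therefore lets us cut almost all of those parts away with one projection.

| Ingredient of [EGLN] | Replacement here |
|---|---|
| Elliott's range-of-invariant theorem [E] | not needed |
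| Lin's existence theorem [L1], strong NF structure, and the $K_0$-corrections | a basis of a subspace of $\mathbb Q^s$ |
| Stable uniqueness [DE, L2] | a weaker homotopy statement, proved directly (Lemma 3) |
| Robert's classification theorem [Rob2] | functional calculus and one cut (Proposition 4) |
| Winter's theorem [W2] | Lemmas 5 and 6 and a finite induction |

Several ideas are borrowed.

- Joining quasidiagonal approximations by paths comes from [EN, EGLN].
- Passing from a trace-preserving factorization to a tracial approximation, by treating the colours of a nuclear dimension approximation separately, is Winter's idea [W2]. Sections 5 and 6 give a shorter implementation. Lemma 5 is an analogue for maps of Robert's comparison argument [Rob1].
- Lemma 3 is known in substance [DE, L2]; see also [D, Remark 5.5] and [Wil]. Compressing Cuntz pairs by quasidiagonalizing projections, as we do to prove it, is a technique from the work of Dadarlat and Eilers.

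As in [EGLN], Corollary 2 is deduced from Theorem 1 using Winter's $\mathcal Z$-stability theorem and, for its last sentence, the Gong–Lin–Niu isomorphism theorem for $\mathcal N_1$. We do not reprove these two theorems. Neither is used for Theorem 1.

## 2. Conventions and standard facts

Fix $A_0$ as in Theorem 1, let $m$ be its nuclear dimension, and put $A=A_0\otimes Q$. Then $A$ is unital, simple, separable and nuclear. It satisfies the UCT and has nuclear dimension at most $m$ [WZ2]. Its tracial states are the states $\tau\otimes\mathrm{tr}$ with $\tau\in T(A_0)$, and they are quasidiagonal.

The letter $\tau$ always ranges over $T(A)$. We extend $\tau$ to an unnormalized normal trace on each $M_k(A^{**})$. For positive $b$, the trace of its support projection is $d_\tau(b)$, and $\operatorname{her}(b)$ is the hereditary subalgebra it generates. We write $D_\infty=\ell^\infty(D)/c_0(D)$. Homomorphisms are \*-homomorphisms, not necessarily unital.

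The symbol $\mathcal F$ denotes a finite set of contractions in $A$ containing $1$. A map $\varphi$ is *$(\mathcal F,\varepsilon)$-multiplicative* if $\|\varphi(ab)-\varphi(a)\varphi(b)\|<\varepsilon$ for $a,b\in\mathcal F$. We abbreviate "completely positive contractive" to c.p.c. and "unital completely positive" to u.c.p.

A *matrix model* is a u.c.p. map $\varphi:A\to M_k$. We write $|\varphi|=k$, and $n\varphi$ for the direct sum of $n$ copies of $\varphi$. Quasidiagonality of $\tau$ means that $\tau=\lim\mathrm{tr}\circ\varphi_n$ for an asymptotically multiplicative sequence of matrix models.

Besides the Choi–Effros lifting theorem [CE], we use the following standard facts.

**(S1) Comparison** [Rør, H]. If $a,b\in M_k(A)_+$ and $d_\tau(a)<d_\tau(b)$ for all $\tau$, then $a\precsim b$. In any C\*-algebra, if $a\precsim b$ and $\eta>0$, there is $z$ with $z^*z=(a-\eta)_+$ and $zz^*\in\operatorname{her}(b)$.

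Let $\Gamma\subset\operatorname{Aff}T(A)$ be the image of $K_0(A)$. It is a rational vector space containing $1$. If $\zeta\in\Gamma$ and $0<\zeta(\tau)<d_\tau(b)$ for all $\tau$, then $\operatorname{her}(b)$ contains a projection $f$ with $\tau(f)=\zeta(\tau)$ for all $\tau$. Indeed, write $\zeta(\tau)=\tau(p)-\tau(q)$, use comparison to arrange $q\le p$, and use it again to move $p-q$ into $\operatorname{her}(b)$.

**(S2) Affine partitions of unity.** For every finite $X\subset A$ and $\eta>0$, there are finitely many $\tau_i\in T(A)$ and $b_i\in(A_0)_+$ such that
$$\Big|\tau(a)-\sum_i\tau(b_i)\tau_i(a)\Big|<\eta\qquad(a\in X,\ \tau\in T(A)).$$

To see this, recall that $T(A)$ is a metrizable Choquet simplex. By Lazar and Lindenstrauss [LL], $\operatorname{Aff}T(A)$ is the closure of an increasing union of subspaces that contain $1$ and are unitally order isomorphic to spaces $\mathbb R^n$. Choose one that nearly contains the real and imaginary parts of the functions $\tau\mapsto\tau(a)$, $a\in X$. Let $(f_i)$ be its standard basis, and extend its coordinate states to points $\tau_i\in T(A)$. Then $g\mapsto\sum_i g(\tau_i)f_i$ is a contractive projection onto this subspace.

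It remains to approximate each $f_i$ by a function $\tau\mapsto\tau(b)$ with $b\in(A_0)_+$. This is possible by Hahn–Banach, since a bounded functional that is nonnegative on all such functions is a nonnegative multiple of evaluation at a trace.

**(S3) KK-theory.** Let $B$ and $D$ be separable C\*-algebras.

(a) If $K_1(B)=0$ and $K_0(B)$ is divisible, the UCT [RS] gives $KK(A,B)=\operatorname{Hom}(K_0(A),K_0(B))$.

(b) $KK(A,B)$ is the set of homotopy classes of *Cuntz pairs*, that is, pairs of homomorphisms $A\to M(B\otimes\mathcal K)$ that agree modulo $B\otimes\mathcal K$ [JT, §4.1].

(c) Let $\pi$ be a representation of $A$ on a separable Hilbert space whose unital extension to the forced unitization of $A$ is faithful modulo the compact operators. For every homomorphism $\beta:A\to M(D\otimes\mathcal K)$, a unitary conjugate of $\beta\oplus(1\otimes\pi)$ agrees with $1\otimes\pi$ modulo $D\otimes\mathcal K$. This is Kasparov's form of Voiculescu's theorem [K, Theorem 6].

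**(S4) Completely positive maps.**

(a) If $\pi$ is a unital representation and both $\Theta$ and $\pi-\Theta$ are completely positive, then $\Theta(a)=\Theta(1)\pi(a)=\pi(a)\Theta(1)$ [Ar, Theorem 1.4.2].

(b) A c.p.c. order zero map $\varphi$ on $E$ has the form $\varphi(x)=\rho(t\otimes x)$, where $\rho$ is a homomorphism on $C_0(0,1]\otimes E$ and $t$ is the identity function [WZ1].

## 3. Stable homotopy of matrix models

Fix $\mathcal F$ and $\varepsilon>0$. Write $\varphi\simeq\psi$ if $\varphi$ and $\psi$ are joined by a point-norm continuous path of $(\mathcal F,\varepsilon)$-multiplicative matrix models. Since the unitary group of $M_k$ is connected, unitary conjugation does not affect this relation.

Given projections $p_1=1,p_2,\dots,p_s$ in matrix algebras over $A$, let $r(\varphi)\in\mathbb Z^s$ list the ranks of the spectral projections $1_{[1/2,1]}((\varphi\otimes\mathrm{id})(p_l))$. The vector $r(\varphi)$ is additive under direct sums, and its first entry is $|\varphi|$.

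**Lemma 3.** *There are projections $p_1=1,\dots,p_s$, a finite set $\mathcal G\supset\mathcal F$ and $\delta\in(0,\varepsilon)$ with the following property. If $\varphi,\psi$ are $(\mathcal G,\delta)$-multiplicative matrix models with $r(\varphi)=r(\psi)$, then*
$$d\varphi\oplus\theta\simeq d\psi\oplus\theta$$
*for some integer $d\ge1$ and some matrix model $\theta$.*

*Proof.* An *$\eta$-chain* is a finite sequence of $(\mathcal F,\eta)$-multiplicative c.p.c. maps in which consecutive terms differ by less than $\eta$ on $\mathcal F$.

*Chains give homotopies.* Interpolate linearly along an $\eta$-chain of maps into a matrix algebra. Between consecutive terms $H$ and $H'$, the multiplicative defect is a convex combination of their defects plus
$$t(1-t)\,(H-H')(a)\,(H-H')(b).$$
So for small $\eta$ the resulting path $H_t$ is $(\mathcal F,2\eta)$-multiplicative, and the spectrum of $H_t(1)$ lies within $4\eta$ of $\{0,1\}$.

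Put $g(x)=x^{-1/2}$ for $x\geq 1/2$ and $g(x)=0$ otherwise. The normalized maps $g(H_t(1))H_t(\cdot)g(H_t(1))$ are within $O(\sqrt\eta)$ of $H_t$. They are u.c.p. into continuously varying corners, which we identify by a path of unitaries. Fix $\eta$ so small that these maps are always $(\mathcal F,\varepsilon)$-multiplicative.

Normalization respects direct sums and fixes unital maps. It therefore suffices to find an $\eta$-chain from $d\varphi\oplus\theta'$ to $d\psi\oplus\theta'$, for some c.p.c. map $\theta'$ into a matrix algebra. (If $\theta'$ normalizes to zero, add $\varphi$ to both sides.)

*Applying the UCT.* Suppose the lemma is false. Then there are asymptotically multiplicative matrix models $\varphi_n,\psi_n:A\to M_{k_n}$ such that no pair $(\varphi_n,\psi_n)$ admits such a chain, while their ranks eventually agree on each member of a countable set of projections generating $K_0(A)$. Embed each $M_{k_n}$ unitally in $Q$. We obtain unital homomorphisms $\Phi,\Psi:A\to Q_\infty$ that agree on $K_0$.

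Projections in $M_k(Q)$ split into any number of equivalent pieces, and unitaries in $M_k(Q)$ are limits of exponentials $e^{ih}$ with $\|h\|\le\pi$. Hence $K_0(Q_\infty)$ is divisible and $K_1(Q_\infty)=0$.

There is a separable unital subalgebra $B\subset Q_\infty$ containing both ranges such that $K_0(B)$ is divisible, $K_1(B)=0$, and $\Phi,\Psi$ induce the same map into $K_0(B)$. To obtain it, adjoin countably many witnesses to these properties, repeat countably often, and use continuity of K-theory. By (S3a), $[\Phi]=[\Psi]$ in $KK(A,B)$.

*Compressing a homotopy.* Put $D=C([0,1],B)$. By (S3b) there is a Cuntz pair $\alpha,\beta:A\to M(D\otimes\mathcal K)$ that equals $(\Phi\otimes e_{11},\Psi\otimes e_{11})$ at $t=0$ and $(0,0)$ at $t=1$.

Since $A$ is simple and has a quasidiagonal trace, it has a faithful quasidiagonal representation [V]. Let $\pi$ be an infinite multiple of the direct sum of this representation and a one-dimensional zero representation. Put
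$$\alpha'=\alpha\oplus(1\otimes\pi),\qquad\beta'=\beta\oplus(1\otimes\pi).$$
By (S3c) and quasidiagonality of $\pi$, the algebra $M_2(D\otimes\mathcal K)$ has an approximate unit of projections $P_l$ that asymptotically commutes with $\beta'(A)$. It then also asymptotically commutes with $\alpha'(A)$.

Thus $P_l\alpha'(\cdot)P_l$ and $P_l\beta'(\cdot)P_l$ are two paths of c.p.c. maps into $M_2(B\otimes\mathcal K)$. They agree at $t=1$, and they are asymptotically multiplicative as $l\to\infty$, uniformly in $t$.

Let $e=(1_B\otimes e_{11})\oplus0$. Since $P_l(0)e\to e$, the initial points of the two paths are asymptotic to $\Phi\oplus\Theta_l$ and $\Psi\oplus\Theta_l$, where
$$\Theta_l(a)=(1-e)P_l(0)\,\big(0\oplus(1\otimes\pi(a))\big)\,P_l(0)(1-e).$$
Take $l$ large, sample the two paths finely, and compress to a large matrix corner. This gives an $\eta$-chain in some $M_k(B)$ from $\Phi\oplus\Theta$ to $\Psi\oplus\Theta$, with $\Theta$ c.p.c.

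Lift $\Theta$ and the intermediate terms by Choi–Effros. For large $n$, the $n$-th coordinates form an $\eta$-chain in $M_k(Q)$ from $\varphi_n\oplus\theta_n$ to $\psi_n\oplus\theta_n$. Finally, compose with the conditional expectation of $Q\cong M_{k_n}\otimes Q$ onto a sufficiently large subalgebra $M_{k_n}\otimes M_d$. We get an $\eta$-chain from $d\varphi_n\oplus\theta'$ to $d\psi_n\oplus\theta'$, a contradiction. ∎

This is the only use of the UCT in the proof of Theorem 1.

## 4. Constructing and embedding the block

**Proposition 4.** *Let $\lambda\in(0,1)$ be rational. For all $\mathcal F$ and $\varepsilon>0$ there are a block $C$, an $(\mathcal F,\varepsilon)$-multiplicative u.c.p. map $L:A\to C$ and an injective homomorphism $\iota:C\to A$ such that*
$$|\tau(\iota L(a))-\lambda\tau(a)|<4\varepsilon\qquad(a\in\mathcal F,\ \tau\in T(A)).$$

*Proof.* We may assume $4\varepsilon<1-\lambda$. Take $p_1,\dots,p_s$, $\mathcal G$ and $\delta$ from Lemma 3. Let $\mathcal M$ be the set of $(\mathcal G,\delta)$-multiplicative matrix models.

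**Step 1: linear algebra.** Choose $\sigma_1,\dots,\sigma_d\in\mathcal M$ whose rank vectors form a basis of the span of $r(\mathcal M)$. Choose linear functionals $c_1,\dots,c_d$ on $\mathbb R^s$, with rational coefficients, such that $c_j(r(\sigma_k))=\delta_{jk}$. The functions
$$\xi_j(\tau)=\lambda\,c_j\big(\tau(p_1),\dots,\tau(p_s)\big)$$
belong to $\Gamma$. Choose rational numbers $\gamma_j$ with
$$0<\gamma_j<\frac{\varepsilon}{(d+1)|\sigma_j|}.\tag{1}$$

Apply (S2), with a small tolerance, to $\mathcal F$ and the diagonal entries of the $p_l$. By quasidiagonality, choose $\varphi_i\in\mathcal M$ such that $\mathrm{tr}\circ\varphi_i$ is close to $\tau_i$ on $\mathcal F$ and $r(\varphi_i)/|\varphi_i|$ is close to $(\tau_i(p_l))_l$. Put
$$a_i=\lambda b_i/|\varphi_i|\in(A_0)_+,\qquad c_{ij}=c_j(r(\varphi_i))\in\mathbb Q.$$
If these approximations are fine enough, then for all $\tau$, all $a\in\mathcal F$ and all $j$,
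$$\Big|\sum_i\tau(a_i)\operatorname{Tr}\varphi_i(a)-\lambda\tau(a)\Big|<\varepsilon,\tag{2}$$
$$\Big|\sum_i\tau(a_i)\,c_{ij}-\xi_j(\tau)\Big|<\gamma_j/2.\tag{3}$$
Here $\operatorname{Tr}$ is the unnormalized matrix trace.

Replacing $(\varphi_i,a_i)$ by $(n\varphi_i,a_i/n)$ changes neither sum. So we may assume that $\|a_i\|\le1/2$ and that the $c_{ij}$ are integers. Write $c_{ij}=c_{ij}^+-c_{ij}^-$ with integers $c_{ij}^\pm\ge1$.

Since $r(\varphi_i)=\sum_jc_{ij}r(\sigma_j)$, Lemma 3 applies to $\bigoplus_jc^+_{ij}\sigma_j$ and $\varphi_i\oplus\bigoplus_jc^-_{ij}\sigma_j$. Absorb the integer it provides by another replacement of the same kind, multiplying the $c_{ij}^\pm$ accordingly. Let $\sigma_0$ be the direct sum over $i$ of the auxiliary models $\theta$, and put $c_{i0}^\pm=1$. Then
$$\bigoplus_{j=0}^dc^+_{ij}\sigma_j\ \simeq\ \varphi_i\oplus\bigoplus_{j=0}^dc^-_{ij}\sigma_j\qquad\text{for every }i.\tag{4}$$
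Put $c_{i0}=0$ and $\xi_0=0$, and choose a rational $\gamma_0$ satisfying (1). Then (3) holds trivially for $j=0$. In particular, we need no bound on the size of $\sigma_0$.

**Step 2: the block.** Let $N_i$ be the size of the models in (4), and let $E=\bigoplus_{j=0}^dM_{|\sigma_j|}$. Let $\rho_i^\pm$ be the unital representation of $E$ with multiplicities $(c^\pm_{ij})_j$. Let $C$ consist of the elements $g=(g_i)\in\bigoplus_iC([0,1],M_{N_i})$ for which there are $x\in E$ and $y_i\in M_{|\varphi_i|}$ with
$$g_i(0)=\rho_i^+(x),\qquad g_i(1)=y_i\oplus\rho_i^-(x)\qquad\text{for all }i.$$
The elements $x=x(g)$ and $y_i$ are determined by $g$, so $C$ is a block. The homomorphism $g\mapsto x(g)$ is onto $E$. The homotopies (4) together form an $(\mathcal F,\varepsilon)$-multiplicative u.c.p. map $L:A\to C$.

**Step 3: an embedding that is too large.** Put $K=\sum_iN_i$, and choose $\eta>0$ with $K\eta<\gamma_j/2$ for all $j$. Let $\omega\in Q$ be a positive contraction whose spectral distribution is Lebesgue measure on $[0,1]$. Put
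$$z_i=a_i\otimes1-1\otimes\omega\in A,\qquad h_i=\chi(z_i),$$
where $\chi$ is $0$ on $(-\infty,-\eta]$, is $1$ on $[0,\infty)$, and is linear in between. The spectrum of $z_i$ is $\operatorname{sp}(a_i)-[0,1]$, which contains $[-1/2,0]$. So $h_i$ has spectrum $[0,1]$, and functional calculus gives a unital embedding
$$\iota_0:C\to\bigoplus_iM_{N_i}\otimes A\subset M_K(A),\qquad\iota_0(g)=\bigoplus_ig_i(h_i).$$

Let $q_i^0,q_i^1\in A^{**}$ be the support projections of $(-\eta-z_i)_+$ and $(z_i)_+$. They are orthogonal, $h_iq_i^0=0$, and $h_iq_i^1=q_i^1$. Every $\tau$ is a product state, so integrating over the distribution of $\omega$ gives
$$\tau(q_i^1)=\tau(a_i),\qquad\tau(1-q_i^0-q_i^1)\le\eta.\tag{5}$$

Define a projection $U\in M_K(A^{**})$ and a homomorphism $\pi:E\to M_K(A^{**})$ by
$$U=\bigoplus_i(1_{|\varphi_i|}\oplus0)\otimes q_i^1,\qquad
\pi(x)=\bigoplus_i\Big(\rho_i^+(x)\otimes q_i^0+\big(0\oplus\rho_i^-(x)\big)\otimes q_i^1\Big).$$
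The projections $U$ and $\pi(1)$ are orthogonal and commute with $\iota_0(C)$. Moreover,
$$\iota_0(g)\pi(1)=\pi(x(g)),\tag{6}$$
$$\tau\big(U\iota_0L(a)\big)=\sum_i\tau(a_i)\operatorname{Tr}\varphi_i(a),\qquad\tau\big(1-U-\pi(1)\big)\le K\eta<\varepsilon.\tag{7}$$
By (2), the part of $\iota_0L$ under $U$ has the traces we want. It remains to remove almost all of $\pi(1)$.

**Step 4: the cut.** Let $e^j_{kl}$ be the matrix units of $E$. The projection $\pi(e^j_{11})$ is the support of a positive element of $M_K(A)$, because the $q_i^0$ and $q_i^1$ are supports of positive elements of $A$. Its trace is
$$R_j(\tau)=\sum_i\big(c^+_{ij}\tau(q_i^0)+c^-_{ij}\tau(q_i^1)\big).$$
By (5), this is within $K\eta$ of $\sum_ic^+_{ij}-\sum_ic_{ij}\tau(a_i)$. By (3), it therefore differs by less than $\gamma_j$ from $\sum_ic_{ij}^+-\xi_j(\tau)$. Also $R_j\ge1-\eta>2\gamma_j$. Hence the function
$$\zeta_j=\sum_ic^+_{ij}-\xi_j-\gamma_j\in\Gamma$$
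satisfies $0<R_j-2\gamma_j<\zeta_j<R_j$. By (S1) there is a projection $f_j\in M_K(A)$ with $f_j\le\pi(e^j_{11})$ and $\tau(f_j)=\zeta_j(\tau)$ for all $\tau$. Put
$$P=\sum_{j,k}\pi(e^j_{k1})\,f_j\,\pi(e^j_{1k}).$$

This is a projection under $\pi(1)$ that commutes with $\pi(E)$. By (6), it commutes with $\iota_0(C)$. It belongs to $M_K(A)$, because $\pi(e^j_{k1})f_j=\iota_0(g)f_j$ for any $g\in C$ with $x(g)=e^j_{k1}$. By (1),
$$\tau(\pi(1)-P)=\sum_j|\sigma_j|\big(R_j(\tau)-\zeta_j(\tau)\big)<2\varepsilon.\tag{8}$$

Define the homomorphism $\iota=(1-P)\iota_0:C\to M_K(A)$. By (6), it agrees with $\iota_0$ on the essential ideal $\bigoplus_iC_0((0,1),M_{N_i})$, so it is injective.

By (7) and (8), the projection $1-P-U$ has trace less than $3\varepsilon$. Together with (2) and (7), this gives
$$|\tau(\iota L(a))-\lambda\tau(a)|<4\varepsilon\qquad(a\in\mathcal F).$$
In particular $\tau(\iota(1))<\lambda+4\varepsilon<1$ for all $\tau$. By (S1), conjugation by a partial isometry moves the range of $\iota$ into $A$, without changing traces. ∎

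## 5. Comparing homomorphisms

**Lemma 5.** *Let $\alpha,\beta:A\to D$ be homomorphisms into a C\*-algebra, with $\beta(c)\precsim\alpha(c)$ for all $c\in A_+$. For all $\mathcal F$ and $\varepsilon>0$ there are $y_0,\dots,y_m\in D$ with*
$$\Big\|\sum_{i=0}^my_i^*\alpha(a)y_i-\beta(a)\Big\|<\varepsilon\qquad(a\in\mathcal F).$$

*Proof.* Fix $\eta\in(0,1/3)$ with $(4m+5)\eta<\varepsilon$.

*One colour.* Let $\varphi:E\to A$ be c.p.c. order zero, where $E$ is finite dimensional with matrix units $e^j_{kl}$. We claim that there is $y\in D$ with
$$\|y\|\le1/\eta,\qquad\|y^*\alpha(\varphi(x))y-\beta(\varphi(x))\|\le3\eta\|x\|\quad(x\in E).\tag{9}$$

Write $\varphi(x)=\rho(t\otimes x)$ as in (S4b). Put $b_j=\varphi(e^j_{11})$ and $v_{jk}=\rho(t^{1/2}\otimes e^j_{1k})$. Let $g_0$ be $0$ on $[0,\eta]$, $2$ on $[3\eta,1]$, and linear in between. Let $g=(g_0-1)_+$, so that $0\le g\le1$ and $g=1$ on $[3\eta,1]$.

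The hypothesis for $c=g_0(b_j)$ gives $z_j\in D$ with
$$z_j^*z_j=\beta(g(b_j)),\qquad z_jz_j^*\in\operatorname{her}\big(\alpha(g_0(b_j))\big).$$
Put $u_j=\alpha(\max(b_j,\eta)^{-1})z_j$. Then $\|u_j\|\le1/\eta$ and $\alpha(b_j)u_j=z_j$. Set
$$y=\sum_{j,k}\alpha(v_{jk})^*\,u_j\,\beta(v_{jk}).$$
Since $\sum_{j,k} v_{jk}^*v_{jk}=\varphi(1)\le1$, we have $\|y\|\le1/\eta$. The matrix unit relations give
$$y^*\alpha(\varphi(e^j_{kl}))y=\beta(v_{jk})^*u_j^*\alpha(b_j^2)u_j\beta(v_{jl})=\beta\big(v_{jk}^*g(b_j)v_{jl}\big)=\beta\rho(tg\otimes e^j_{kl}).$$
So $y^*\alpha(\varphi(x))y=\beta\rho(tg\otimes x)$ for all $x\in E$. As $\|tg-t\|\le3\eta$, this proves (9).

*All colours.* By the definition of nuclear dimension, $\mathrm{id}_A$ is a point-norm limit of sums $\sum_{i=0}^m\varphi_i\psi_i$. Here $\psi_i:A\to E_i$ is c.p.c., $E_i$ is finite dimensional, and $\varphi_i:E_i\to A$ is c.p.c. order zero.

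A sequence of such approximations defines $m+1$ completely positive maps $A\to A_\infty$ whose sum is the inclusion. Apply (S4a) to each of them. It follows that a sufficiently late approximation satisfies, with $h_i=\varphi_i\psi_i(1)$,
$$\Big\|\sum_i\varphi_i\psi_i(a)-a\Big\|<\eta,\qquad\|h_i^{1/2}ah_i^{1/2}-\varphi_i\psi_i(a)\|<\eta^3\qquad(a\in\mathcal F).$$
Let $y_i'$ satisfy (9) for $\varphi_i$, and put $y_i=\alpha(h_i^{1/2})y_i'$. Then
$$\|y_i^*\alpha(a)y_i-\beta(\varphi_i\psi_i(a))\|\le\eta^{-2}\eta^3+3\eta=4\eta\qquad(a\in\mathcal F).$$
Summing over $i$ proves the lemma. ∎

Say that a homomorphism $\alpha:A\to A_\infty$ has *weight* $\lambda$ if, whenever $(x_n)$ represents $\alpha(a)$,
$$\sup_\tau|\tau(x_n)-\lambda\tau(a)|\to0 .$$
The inclusion $A\subset A_\infty$ has weight $1$.

**Lemma 6.** *Let $\alpha,\beta:A\to A_\infty$ have weights $\lambda$ and $\mu$, with $\lambda>(m+1)\mu$. Then there is $w\in A_\infty$ with $w^*w=\beta(1)$ and $\alpha(a)w=w\beta(a)$ for all $a\in A$.*

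*Proof.* Since $A=A_0\otimes Q$ and $\alpha(A)$ is separable, there is a unital system of matrix units $(e_{ij})_{i,j=0}^m$ in $A_\infty$ commuting with $\alpha(A)$. The homomorphisms $e_{ii}\alpha$ are unitarily equivalent and sum to $\alpha$. So $\alpha_0=e_{00}\alpha$ has weight $\lambda/(m+1)>\mu$.

We check that $\beta(c)\precsim\alpha_0(c)$ for nonzero $c\in A_+$. Let $(x_n)$ and $(x_n')$ be positive lifts of $\beta(c)$ and $\alpha_0(c)$, of norm at most $\|c\|$. Let $0<\eta<\|c\|$. Let $g$ be $0$ on $[0,\eta/2]$, $1$ on $[\eta,\infty)$, and linear in between. By simplicity, $\min_\tau\tau(g(c))>0$. So for large $n$ and all $\tau$,
$$d_\tau((x_n-\eta)_+)\le\tau(g(x_n))<\tau(g(x_n'))\le d_\tau(g(x_n')).$$
By (S1) there are $z_n$ with $z_n^*z_n=(x_n-2\eta)_+$ and $z_nz_n^*\in\operatorname{her}(g(x_n'))$. These elements are uniformly bounded, and $z_nz_n^*\le(2\|c\|/\eta)x_n'$. Hence $(\beta(c)-2\eta)_+\precsim\alpha_0(c)$ in $A_\infty$. Letting $\eta\to0$ gives $\beta(c)\precsim\alpha_0(c)$.

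Apply Lemma 5 to $\alpha_0$ and $\beta$, with any $\mathcal F$ and $\varepsilon<1$. Put $w=\alpha(1)\sum_ie_{i0}y_i$. Then
$$w^*\alpha(a)w=\sum_iy_i^*\alpha_0(a)y_i$$
is within $\varepsilon$ of $\beta(a)$ for $a\in\mathcal F$. Taking $a=1$ shows that $\|w\|\le2$.

A diagonal sequence argument now gives $w\in A_\infty$ with $w=\alpha(1)w$ and $w^*\alpha(a)w=\beta(a)$ for all $a\in A$. Thus $w^*w=\beta(1)$, and expanding the product shows that
$$\big(\alpha(a)w-w\beta(a)\big)^*\big(\alpha(a)w-w\beta(a)\big)=0.\qquad∎$$

## 6. Proofs of the main results

*Proof of Theorem 1.* Let $a_0\in A_+$ have norm one. Choose an integer $N$ with $(m+1)/N<\min_\tau\tau(a_0)$, and put $k=N-m-1\ge1$.

Apply Proposition 4 with $\lambda=1/N$, with tolerances tending to zero, and with increasing finite sets whose union is dense in the unit ball. We obtain blocks $C_n$, u.c.p. maps $L_n:A\to C_n$ and embeddings $\iota_n:C_n\to A$ such that
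$$\beta=(\iota_nL_n)_n:A\to A_\infty$$
is a homomorphism of weight $1/N$.

We construct $w_1,\dots,w_k\in A_\infty$ with
$$w_i^*w_l=\delta_{il}\,\beta(1),\qquad aw_i=w_i\beta(a)\quad(a\in A).\tag{10}$$
Suppose that $w_1,\dots,w_j$ have been found, where $0\le j<k$. The projection $q=\sum_{i\le j}w_iw_i^*$ commutes with $A$. The homomorphism
$$\alpha(a)=(1-q)a=a-\sum_{i\le j}w_i\beta(a)w_i^*$$
has weight $1-j/N>(m+1)/N$. Lemma 6 gives $w_{j+1}$ with $w_{j+1}^*w_{j+1}=\beta(1)$ and $\alpha(a)w_{j+1}=w_{j+1}\beta(a)$. Taking $a=1$ gives $qw_{j+1}=0$. So (10) holds for $w_1,\dots,w_{j+1}$.

Lift the row $W=(w_1,\dots,w_k)$ to rows $W_n$ over $A$ satisfying $W_n=W_n(1_k\otimes\iota_n(1))$. Then $W_n^*W_n-1_k\otimes\iota_n(1)\to0$. For large $n$, replace $W_n$ by $W_n(W_n^*W_n)^{-1/2}$, with the inverse taken in the corner. This arranges $W_n^*W_n=1_k\otimes\iota_n(1)$. Then
$$\kappa_n(g)=W_n\big(1_k\otimes\iota_n(g)\big)W_n^*$$
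is an embedding of $C_n$ in $A$. Its image is a block with unit $p_n=W_nW_n^*\neq0$.

By (10), $aWW^*=W(1_k\otimes\beta(a))W^*=WW^*a$. Hence, for every $a\in A$,
$$\|p_na-ap_n\|\to0,\qquad\|p_nap_n-\kappa_n(L_n(a))\|\to0 .$$
Finally, $\tau(1-p_n)=1-k\,\tau(\iota_n(1))\to(m+1)/N$ uniformly in $\tau$. So for large $n$ we have $\tau(1-p_n)<\tau(a_0)\le d_\tau(a_0)$ for all $\tau$, and (S1) gives $1-p_n\precsim a_0$. Thus $\mathrm{gTR}(A)\le1$. ∎

*Proof of Corollary 2.* Let $A_0$ be as in the corollary. Finite decomposition rank implies finite nuclear dimension, and hence nuclearity. It also implies quasidiagonality [KW], so the unital algebra $A_0$ has a tracial state. All its tracial states are quasidiagonal by [BBSTWW, Proposition 8.5]. Theorem 1 therefore gives $\mathrm{gTR}(A_0\otimes Q)\le1$.

A non-elementary unital simple separable C\*-algebra of finite decomposition rank is $\mathcal Z$-stable [W1]. Hence $A_0\in\mathcal N_1$. The last assertion follows because algebras in $\mathcal N_1$ are classified by the Elliott invariant [GLN2, Theorem 29.8]. ∎

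**Remark.** As noted in [EGLN], the quasidiagonality hypothesis in Theorem 1 is automatic by [TWW]. That theorem is not used above.
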